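\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the classification of noncompact ancient Ricci flows
with uniformly positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
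Cho and Li proved that a complete, noncompact, $\kappa$-noncollapsed ancient
Ricci flow with uniformly PIC, of dimension $n=4$ or $n\ge12$, is a shrinking
cylinder, a quotient of one, or the Bryant soliton. We give a shorter proof.
The weakly PIC$_2$ condition is derived from one linear transformation and a
few quadratic inequalities, in place of Brendle's families of pinching cones.
The curvature bound is derived by comparison geometry on one time slice, in
place of a canonical neighborhood theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Blow-up limits of a compact Ricci flow at a finite singular time are ancient
solutions, and they are $\kappa$-noncollapsed by the work of Perelman \cite{P}.
In dimension $3$, the Hamilton--Ivey estimate forces these limits to have
nonnegative curvature, and Brendle \cite{B20} showed that the noncompact ones
are cylinders, their quotients, and the Bryant soliton.

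In higher dimensions, a similar picture holds under \emph{positive isotropic
curvature} (PIC). This condition is due to Micallef--Moore \cite{MM} and is
preserved by the flow \cite{H97,BS,Ng}. The analogue of the Hamilton--Ivey
estimate was found by Hamilton \cite{H97} for $n=4$ and by Brendle \cite{B19}
for $n\ge12$. It shows that blow-up limits have uniformly PIC and weakly
PIC$_2$; see Definition \ref{def:curv}. The noncompact limits are classified as
follows.

\begin{thm}[Brendle--Naff {\cite[Corollary 1.6]{BN}}]\label{thm:BN}
Let $n\ge4$. A complete, noncompact, nonflat, $\kappa$-noncollapsed ancient
Ricci flow with uniformly \emph{PIC}, weakly \emph{PIC}$_2$ and bounded
curvature is a family of shrinking round cylinders $S^{n-1}\times\R$, a quotient
of such a family, or the Bryant soliton.
\end{thm}

Cho and Li showed that two of the hypotheses are redundant. The purpose of this
paper is to give a simpler proof of their theorem.

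\begin{thm}[Cho--Li {\cite[Theorem 1.2]{CL}}]\label{thm:main}
Let $n=4$ or $n\ge12$, and let $(M^n,g(t))_{t\in(-\infty,0]}$ be a complete,
noncompact, $\kappa$-noncollapsed ancient Ricci flow with uniformly \emph{PIC}.
Then it is a family of shrinking round cylinders, a quotient of such a family,
or the Bryant soliton.
\end{thm}

For $n\ge12$, the proof in \cite{CL} rests on the two families of invariant
cones in \cite[Sections 3 and 4]{B19}. That construction was later extended to
$n\ge9$ by Z.~Chen \cite{Ch}, to $n=7,8$ by Cho \cite{Cho}, and to all $n\ge5$
by Brendle--Tsiamis \cite{BT}, who chose their parameters by a computer search.
Thus Theorem \ref{thm:main} is now known for all $n\ge4$. In this approach one
verifies the invariance of each family through nonlinear inequalities in several
parameters, and then joins the two families. We treat only the dimensions in
Theorem \ref{thm:main}, and we use none of these cones.

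Our proof has two parts. The first establishes weakly PIC$_2$. Let $K$ be the
closure of the set of all curvature tensors of the flow, normalized to have
scalar curvature $1$. We show that a linear inequality which is sharp on $K$
cannot be strictly improved by Hamilton's ODE at all of its equality points in
$K$ (Proposition \ref{prop:contact}). The inequality need not define an
invariant set, and everything already known about $K$ may be used in testing it.
For $n\ge12$ we apply this to the transformation
\[
L_b(R)=R-b\,\Ric\owedge g+\tfrac12b^2\,\scal\;g\owedge g,
\]
whose failure to commute with the ODE is given by a three-term formula
(Lemma \ref{lem:identity}). We first increase $b$, keeping $L_b(K)$ inside the
PIC cone. We then decrease $b$ to $0$, keeping a perturbed PIC$_1$ inequality.

The plan of going inward and then outward is Brendle's \cite{B19}. So are the
auxiliary tensor $T$ in Definition \ref{def:cone}, the use of a multiple of
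$\Ric$ of size $\sqrt{2b}$ to perturb the PIC$_1$ inequality, and the device of
differentiating in $b$ at a touching point. The map $L_b$ is of the type
introduced by B\"ohm--Wilking \cite{BW}. The savings come from
Proposition \ref{prop:contact}, from the choice of $L_b$, from constraining $T$
by a linear inequality, and from writing every inequality in terms of the Ricci
tensor of $R$ rather than that of its transform.

The second part bounds the curvature. Cho and Li do this through a canonical
neighborhood theorem for flows of possibly unbounded curvature. We instead use
Hamilton's dimension reduction to show that the final time slice does not
collapse at infinity. Perelman's estimate of curvature by volume and the Harnack
inequality then give the bound.

Besides standard comparison geometry and standard facts about the Ricci flow,
the results we quote are Theorem \ref{thm:BN} and the two statements in Theorem
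\ref{thm:quoted}. No result of \cite{CL} is used. The separate theorem of
\cite{CL} on K\"ahler surfaces is not considered here.

Section 2 fixes notation and proves Proposition \ref{prop:contact}. Sections 3
and 4 establish weakly PIC$_2$ for $n\ge12$ and $n=4$. Section 5 bounds the
curvature and completes the proof, and Section 6 contains two remarks.

\section{Preliminaries}

All manifolds are connected, and $s$ denotes scalar curvature.

\begin{defn}
A Ricci flow is \emph{$\kappa$-noncollapsed} if $\Vol B_t(x,r)\ge\kappa r^n$
whenever $|\Rm|(\cdot,t)\le r^{-2}$ on the ball $B_t(x,r)$.
\end{defn}

We extend the inner product $g$ of $\R^n$ complex bilinearly to $(\cdot,\cdot)$,
and write $|\cdot|$ for the Hermitian norm. A vector $z\in\C^n$ is \emph{null}
if $(z,z)=0$. A bivector $z\wedge w$ is \emph{isotropic} if
$(z,z)=(z,w)=(w,w)=0$. For a symmetric bilinear form $U$ on $\Lambda^2\R^n$,
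not necessarily satisfying the Bianchi identity, put
$U[\varphi]=U(\varphi,\bar\varphi)$. Thus $U[z\wedge w]=U(z,w,\bar z,\bar w)$.

\begin{defn}\label{def:curv}
The form $U$ has \emph{weakly PIC} if $U[\varphi]\ge0$ for all isotropic
$\varphi$, and \emph{strictly PIC} if the inequality is strict for
$\varphi\ne0$. It has \emph{weakly PIC$_1$} if $U[z\wedge w]\ge0$ whenever
$(z,z)=(z,w)=0$, and \emph{weakly PIC$_2$} if $U[z\wedge w]\ge0$ for all $z,w$.
A Ricci flow has \emph{uniformly PIC} if $s>0$ and there is $\theta>0$ such that
$\Rm[\varphi]\ge\theta|\Rm||\varphi|^2$ for all isotropic $\varphi$, at all
points and times.
\end{defn}

The last definition is equivalent to the one in \cite{CL}, for $n=4$ as well as
for $n\ge5$; see \cite[Remark 2.2]{BN}. If $U$ has weakly PIC, then averaging
over $(e_1+ie_2)\wedge(e_3\pm ie_4)$ gives
\begin{equation}\label{eq:four}
U_{1313}+U_{1414}+U_{2323}+U_{2424}\ge0
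\end{equation}
for every orthonormal four-frame. By summation, the restriction of $U$ to any
subspace of dimension at least $4$ has nonnegative scalar curvature. In the same
way, uniformly PIC implies $|\Rm|\le Cs$.

\begin{thm}\label{thm:quoted}
\emph{(a) (Li--Ni \cite[Proposition 6.2]{LN}, extending
\cite[Lemma 4.2]{BCW}.)} A complete ancient Ricci flow with weakly
\emph{PIC}$_1$ has weakly \emph{PIC}$_2$. No curvature bound is required.

\emph{(b) (Brendle \cite{B09}.)} If a complete Ricci flow on $(t_0,0]$ has
weakly \emph{PIC}$_2$ and bounded curvature on compact time intervals, then
$(t-t_0)s(x,t)$ is nondecreasing in $t$.
\end{thm}

Let $\mathscr C_B(\R^n)$ be the space of algebraic curvature tensors. For
symmetric forms $E,H$ on $\R^n$, set
\[
(E\owedge H)_{ijkl}=E_{ik}H_{jl}+E_{jl}H_{ik}-E_{il}H_{jk}-E_{jk}H_{il},\qquad
(R*E)_{ik}=\sum_{p,q}R_{ipkq}E_{pq},
\]
and $I=\frac12g\owedge g$. With Uhlenbeck's trick, $\heat\Rm=Q(\Rm)$, where
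$Q(R)=R^2+R^\#$ and
\[
(R^2)_{ijkl}=\sum_{p,q}R_{ijpq}R_{klpq},\qquad
(R^\#)_{ijkl}=2\sum_{p,q}(R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}).
\]
The traces of $Q(R)$ are
\begin{equation}\label{eq:traces}
\Ric(Q(R))=2R*\Ric(R),\qquad \scal(Q(R))=2|\Ric(R)|^2.
\end{equation}

From now on, $(M^n,g(t))_{t\le0}$ is a complete ancient Ricci flow with
uniformly PIC. Let $K\subset\mathscr C_B(\R^n)$ be the closure of the set of
tensors $\Rm/s$, taken at all points and times and in all orthonormal frames.
Then $K$ is compact and $O(n)$-invariant. Its elements have scalar curvature $1$
and strictly PIC.

The next lemma is B.-L.~Chen's localization argument \cite{C}, which is also the
analytic tool in \cite{LN,CL}.

\begin{lem}\label{lem:chen}
Let $c>0$, and let $u$ be a continuous function on $M\times(-\infty,0]$ with
$\heat u\le-cu^2$ in the barrier sense wherever $u>0$. Then $u\le0$.
\end{lem}

\begin{proof}
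Fix $o\in M$ and $\tau>0$. By \cite[Lemma 8.3(a)]{P}, there are $r_0,\Lambda>0$
such that $d=d_t(o,\cdot)$ satisfies $\heat d\ge-\Lambda$ in the barrier sense
where $d\ge r_0$ and $t\in[-\tau,0]$. Let $\chi$ be a smooth nonincreasing
function which is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put
$\psi=\chi\big((d+\Lambda(t+\tau))/r\big)^2$. For large $r$ we have
$\heat\psi+2|\nabla\psi|^2/\psi\le Cr^{-2}$ where $\psi>0$. At a positive
maximum of $f=(t+\tau)\psi u$ on $M\times[-\tau,0]$ we have $\nabla(\psi u)=0$,
and so
\[
0\le\heat f\le u\,(1-cf+C\tau r^{-2}).
\]
Letting $r\to\infty$ gives $(t+\tau)u(o,t)\le1/c$. Now let $\tau\to\infty$.
\end{proof}

\begin{prop}\label{prop:contact}
Let $\ell$ be a linear functional on $\mathscr C_B(\R^n)$ with $\min_K\ell=0$.
Then there is $R\in K$ with $\ell(R)=0$ and $\ell(Q(R))\le0$.
\end{prop}

\begin{proof}
Suppose not. By compactness there is $\delta>0$ such that $\ell(Q(R))\ge2\delta$
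whenever $R\in K$ and $\ell(R)\le\delta$. Choose $\eta\in(0,\delta]$ with
$2\eta|\Ric|^2\le\delta$ on $K$. Let $u(x,t)$ be the maximum of
$\eta s-\ell(\Rm)$ over the orthonormal frames at $(x,t)$, so that $u\le\eta s$.
Where $u>0$, extend a maximizing frame by radial parallel transport in space and
by Uhlenbeck's trick in time. This gives a smooth lower barrier $\tilde u$
satisfying, at that point,
\[
\heat\tilde u=2\eta|\Ric|^2-\ell(Q(\Rm))\le-\delta s^2\le-\delta\eta^{-2}u^2.
\]
By Lemma \ref{lem:chen}, $u\le0$. Hence $\ell\ge\eta$ on $K$, a contradiction.
\end{proof}

We also need Wilking's argument \cite{W} for the preservation of PIC.

\begin{lem}\label{lem:wilking}
Let $S\in\mathscr C_B(\R^N)$, and let $T$ be a nonnegative symmetric form on
$\Lambda^2\R^N$. If $S-T$ has weakly \emph{PIC} and $(S-T)[\varphi]=0$ for an
isotropic $\varphi$, then $S^\#[\varphi]\ge0$.
\end{lem}

\begin{proof}
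Identify $\Lambda^2\C^N$ with $\mathfrak{so}(N,\C)$. The adjoint action
preserves isotropic bivectors. So for every $\omega$, the function
$\zeta\mapsto(S-T)[\mathrm{Ad}_{\exp\zeta\omega}\varphi]$ on $\C$ has a minimum
at $0$. Taking its Laplacian and using $T\ge0$, we see that $S\ge0$ on the image
of $\ad_\varphi$. By conjugation, $S\ge0$ on the image of
$\ad_\varphi^*=-\ad_{\bar\varphi}$. The operator $P=\ad_\varphi^*S\ad_\varphi$
is therefore nonnegative, and $S\ge0$ on its image. Hence $\tr(SP)\ge0$, and
$S^\#[\varphi]$ is a positive multiple of this trace \cite{W}.
\end{proof}

\section{Curvature improvement in dimensions $n\ge12$}

In this section we put $m=n-2\ge10$ and
\[
0<b\le\frac1{8m},\qquad \mu=1-mb,\qquad \ep=\sqrt{2b-mb^2}.
\]
Then $\mu\ge\frac78$ and $nb\le\frac3{20}$. For $R\in\mathscr C_B(\R^n)$ we write
\[
Y=\Ric(R),\qquad s=\scal(R),\qquad E=bY-\tfrac12b^2s\,g,\qquad
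S=L_b(R)=R-E\owedge g .
\]

\subsection{The transformation $L_b$}

\begin{lem}\label{lem:identity}
We have $L_b(Q(R))=Q(S)+D$, where
\[
D=\ep^2\,(Y-bs\,g)\owedge(Y-bs\,g)+2b^2\,Y^2\owedge g-b^4s^2\,g\owedge g .
\]
\end{lem}

\begin{proof}
For every symmetric form $E$, direct computation gives (see \cite{BW} and
\cite[Section 2]{B18})
\[
Q(R-E\owedge g)=Q(R)-2(R*E)\owedge g-2Y\owedge E+mE\owedge E
+\big(2(\tr E)E-2E^2+|E|^2g\big)\owedge g .
\]
By \eqref{eq:traces}, $L_b(Q(R))=Q(R)-(2b\,R*Y-b^2|Y|^2g)\owedge g$. Since
$R*E=b\,R*Y-\frac12b^2sY$, the terms in $R*Y$ cancel, and
\[
D=b^2(|Y|^2g-sY)\owedge g+2Y\owedge E-mE\owedge E
-\big(2(\tr E)E-2E^2+|E|^2g\big)\owedge g .
\]
Now substitute $E$. The coefficients of $Y\owedge Y$, $sY\owedge g$,
$Y^2\owedge g$, $|Y|^2g\owedge g$ and $s^2g\owedge g$ are $\ep^2$, $-2b\ep^2$,
$2b^2$, $0$ and $b^2\ep^2-b^4$, respectively.
\end{proof}

Given an orthonormal frame $e_1,\dots,e_n$, a prime denotes restriction to the
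span of $e_3,\dots,e_n$. We set
\[
\rho=\tfrac12(Y_{11}+Y_{22}),\qquad \xi=\tfrac12(Y_{11}-Y_{22}).
\]
For a form $U$ on $\Lambda^2\R^n$ and $p,q\ge3$, we set
\[
A(U)_{pq}=\tfrac12(U_{1p1q}+U_{2p2q}),\qquad
B(U)_{pq}=\tfrac12(U_{1p1q}-U_{2p2q}),\qquad \alpha(U)=\tr A(U).
\]
Note that $\rho=Y(z,\bar z)$ for $z=(e_1+ie_2)/\sqrt2$, and that every unit null
vector has this form. When $s=1$, the definitions give
\begin{gather}
R_{1212}=\rho-\alpha(R),\qquad A(R)=A(S)+bY'+(b\rho-b^2)g',\label{eq:A}\\
\Ric(S)=\mu Y-\big(b-(m+1)b^2\big)g.\label{eq:RicS}
\end{gather}

\subsection{Improving the PIC condition}

We want to show that $S$ has strictly PIC for all $R\in K$. The term $D$ helps
if $\rho$ is at least about $b$. The evolution of $\rho$, however, contains an
unfavorable multiple of $\xi^2$. The tensor $T$ below, which is fed by $S^2$,
compensates for it.

\begin{defn}\label{def:cone}
A \emph{witness} for $R$ is a nonnegative symmetric form $T$ on $\Lambda^2\R^n$
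such that
\begin{enumerate}
\item[(i)] $S-T$ has weakly PIC;
\item[(ii)] $\alpha(T)+6b^2s\ge3b\xi$ in every orthonormal frame.
\end{enumerate}
The witness is \emph{strict} if both conditions hold strictly. Let
$\mathcal C_b$ be the set of $R$ having a witness, and $\mathcal U_b$ the set of
$R$ having a strict witness.
\end{defn}

\begin{lem}\label{lem:ricci}
If $K\subset\mathcal C_b$, then $\rho>b-2b^2$ for every $R\in K$ and every frame.
\end{lem}

\begin{proof}
Suppose that $\gamma=\min_K\rho\le b-2b^2$. Apply Proposition \ref{prop:contact}
to $\ell=\rho-\gamma s$, and let $R$ be the resulting tensor, with witness $T$.
The plane of $e_1,e_2$ minimizes the trace of $Y$. After changing the frame by an
element of $O(2)\times O(m)$, we may assume that $Y$ is diagonal and
$Y_{22}\le Y_{11}\le Y_{jj}$ for $j\ge3$. Put
\[
\nu_j=Y_{jj}-\rho\ge\xi\ge0,\qquad \tau=\sum_{j\ge3}\nu_j=1-n\rho,\qquad
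\delta=b-\rho\ge2b^2 .
\]
Then $|Y|^2=n\rho^2+2\xi^2+2\rho\tau+\sum\nu_j^2$. By \eqref{eq:traces} and
\eqref{eq:A},
\begin{equation}\label{eq:ricci}
\begin{split}
\tfrac12\ell(Q(R))&=\rho^2+\sum A(R)_{jj}\nu_j-\rho|Y|^2\\
&=\sum A(S)_{jj}\nu_j+\delta\Big(\sum\nu_j^2-\delta\tau\Big)-2\rho\xi^2 .
\end{split}
\end{equation}
Since $\sum\nu_j^2\ge\tau^2/m$ and $\rho\le b$, the middle term is at least
\[
\delta\tau(1-mb-2\rho)/m\ge2b^2(1-nb)^2/m .
\]

To estimate the first term, note that $S$ has weakly PIC. By \eqref{eq:RicS},
$\Ric(S)=\mu(Y-\rho g)+(b^2-\mu\delta)g$, and $b^2-\mu\delta\le0$. The scalar
curvature of $S$ on $e_j^\perp$ is therefore
\[
0\le\scal(S)-2\Ric(S)_{jj}=\mu(\tau-2\nu_j)+m(b^2-\mu\delta)\le\mu(\tau-2\nu_j).
\]
By \eqref{eq:four}, any two of the numbers $a_j=A(S-T)_{jj}$ have nonnegative
sum. If some $a_k$ is negative, then $\sum a_j\nu_j\ge|a_k|(\tau-2\nu_k)\ge0$.
Thus $\sum a_j\nu_j\ge0$ in all cases. As $A(T)_{jj}\ge0$, condition (ii) gives
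\[
\sum A(S)_{jj}\nu_j\ge\xi\,\alpha(T)\ge3b\xi^2-6b^2\xi .
\]
Substituting in \eqref{eq:ricci}, we obtain
\[
\tfrac12\ell(Q(R))\ge b\big(\xi^2-6b\xi+2b(1-nb)^2/m\big).
\]
This is positive, because $9mb\le\frac98<2(\frac{17}{20})^2\le2(1-nb)^2$. We
have reached a contradiction.
\end{proof}

\begin{lem}\label{lem:inward}
If $K\subset\mathcal C_b$ and $R\in K$, then $R+hQ(R)\in\mathcal U_b$ for all
small $h>0$.
\end{lem}

\begin{proof}
Let $T$ be a witness for $R$. We claim that $T+hS^2$ is a strict witness for
$R+hQ(R)$. The conditions are affine in $h$ and are indexed by compact sets. So
it suffices to show that their $h$-derivatives are positive wherever equality
holds at $h=0$.

\emph{Condition (i).} The derivative is $(S^\#+D)[\varphi]$, and
$S^\#[\varphi]\ge0$ by Lemma \ref{lem:wilking}. Write $\varphi=z\wedge w$, where
$z,w$ are Hermitian orthonormal and $Y(z,\bar w)=0$. Both vectors are null. By
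Lemma \ref{lem:ricci}, the numbers $\rho_1=Y(z,\bar z)$ and $\rho_2=Y(w,\bar w)$
exceed $\gamma=b-2b^2$. Lemma \ref{lem:identity} gives
\[
\tfrac12D[\varphi]\ge\ep^2(\rho_1-b)(\rho_2-b)+b^2(\rho_1^2+\rho_2^2-b^2).
\]
If the first term is nonnegative, the sum is positive because $2\gamma^2>b^2$.
Otherwise we may assume $\rho_1<b<\rho_2=b+y$. The sum is then at least
\[
-2b^2\ep^2y+b^2(\gamma^2+2by+y^2)=b^2\big((\gamma-y)^2+2(m-2)b^2y\big)>0 .
\]

\emph{Condition (ii).} At equality we have $\xi>0$. The derivative is
$\alpha(S^2)+12b^2|Y|^2-3b\dot\xi$, where by \eqref{eq:traces}
\begin{equation}\label{eq:xidot}
\dot\xi=-2R_{1212}\,\xi+2\sum_{p\ge3}(R_{121p}Y_{2p}-R_{212p}Y_{1p})
+2\langle B(R),Y'\rangle .
\end{equation}
Write $A=A(S)$ and $B=B(S)$. Discarding some squares, we have
\begin{equation}\label{eq:source}
\alpha(S^2)=\sum_{i\le2}\sum_{p\ge3}\sum_{k<l}S_{ipkl}^2
\ge2|A|^2+2|B|^2+\sum_{p\ge3}(S_{121p}^2+S_{212p}^2).
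\end{equation}
Since $B(R)=B+b\xi g'$ and $\tr B(R)=\xi$, we have $\tr B=\mu\xi$. It follows
that $\xi\le\sqrt m\,|B|/\mu$ and $|B(R)|\le|B|/\mu$. By \eqref{eq:A} and Lemma
\ref{lem:ricci},
\[
R_{1212}+\alpha(S)=(1+2b-mb)\rho-b+mb^2\ge(2m-4)b^3\ge0,
\]
so $-R_{1212}\le\sqrt m\,|A|$. Finally, $R_{121p}=S_{121p}+bY_{2p}$ and
$R_{212p}=S_{212p}+bY_{1p}$. Using $mb/\mu\le\frac17$ and $6/\mu<7$, we obtain
\begin{align*}
-6bR_{1212}\,\xi&\le\tfrac37(|A|^2+|B|^2),\\
6b\,(R_{121p}Y_{2p}-R_{212p}Y_{1p})&\le S_{121p}^2+S_{212p}^2
+15b^2(Y_{1p}^2+Y_{2p}^2),\\
6b\,\langle B(R),Y'\rangle\le7b|B||Y'|&\le\tfrac54|B|^2+10b^2|Y'|^2 .
\end{align*}
With \eqref{eq:xidot} and \eqref{eq:source}, these give
$3b\dot\xi\le\alpha(S^2)+10b^2|Y|^2$. So the derivative is positive.
\end{proof}

\begin{prop}\label{prop:inward}
For every $R\in K$ and $b\in(0,\frac1{8m}]$, the tensor $L_b(R)$ has strictly
\emph{PIC}. Moreover, $\rho>\frac1{9m}$ in every frame.
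\end{prop}

\begin{proof}
Let $J$ be the set of $b\in(0,\frac1{8m}]$ with $K\subset\mathcal U_b$. It is
relatively open, since $K$ is compact. It contains all small $b$, since a fixed
small multiple of $I$ is then a strict witness for all $R\in K$.

Let $b>0$ be a limit of points of $J$. Averaging (i) over $O(n)$ gives
$\tr T\le\tr S$, so witnesses are bounded and $K\subset\mathcal C_b$. The set
$\mathcal U_b$ is an open convex cone. As $L_b(I)$ is a positive multiple of $I$,
we have $\mathcal C_b+\eta I\subset\mathcal U_b$ for all $\eta>0$. If
$K\not\subset\mathcal U_b$, there is therefore a linear functional $\ell$ which
is positive on $\mathcal U_b$ and has $\min_K\ell=0$. Proposition
\ref{prop:contact} gives $R\in K$ with $\ell(R+hQ(R))\le0$ for all $h>0$,
contrary to Lemma \ref{lem:inward}.

Thus $J=(0,\frac1{8m}]$, which proves the first assertion. The second is Lemma
\ref{lem:ricci} with $b=\frac1{8m}$, because $b-2b^2>\frac1{9m}$ for this $b$.
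\end{proof}

\subsection{The weakly PIC$_1$ and PIC$_2$ conditions}

For $z,w\in\C^n$ with $(z,z)=(z,w)=0$, define
\[
F_b(R;z,w)=S[z\wedge w]+\ep\,|(w,w)|\,Y(z,\bar z).
\]
We will show that $F_b\ge0$ on $K$ and let $b\to0$. Since $F_b$ is homogeneous
and is unchanged by adding a multiple of $z$ to $w$, it suffices to consider
Hermitian orthonormal pairs. After multiplying $w$ by a unit complex number,
there is a frame in which
\begin{equation}\label{eq:pair}
z=\tfrac1{\sqrt2}(e_1+ie_2),\qquad w=\cos\vartheta\,e_3+i\sin\vartheta\,e_4,
\qquad \sigma:=(w,w)\in[0,1].
\end{equation}
Then $F_b=S[z\wedge w]+\ep\sigma\rho$. We write $F_b>0$ if this is positive for
all $R\in K$ and all pairs \eqref{eq:pair}.

\begin{lem}\label{lem:start}
For $b=\frac1{9m}$ we have $F_b>0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:inward}, $S$ has strictly PIC, so we may assume
$\sigma>0$. For $p\ge5$ the bivectors $z\wedge(w\pm i\sqrt\sigma e_p)$ are
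isotropic. Hence $S[z\wedge w]+\sigma A(S)_{pp}\ge0$. Summing over $p$ and using
$A(S)_{33}+A(S)_{44}\ge0$, we find
\begin{equation}\label{eq:defect}
S[z\wedge w]\ge-\frac{\sigma\,\alpha(S)}{m-2}.
\end{equation}
By \eqref{eq:four}, $S_{1212}+S_{1p1p}+S_{2q2q}+S_{pqpq}\ge0$ for distinct
$p,q\ge3$. Sum over $p,q$, and use $S_{1212}=\Ric(S)(z,\bar z)-\alpha(S)$ and
$\sum_{p,q\ge3}S_{pqpq}=\scal(S)-2S_{1212}-4\alpha(S)$. The result is
\[
(m^2-3m+4)\,\alpha(S)\le(m+1)(m-2)\,\Ric(S)(z,\bar z)+\scal(S)
\]
(an inequality of this form is also used in \cite{BT}). Put
$u=(m+1)b\in[\frac19,\frac{11}{90}]$. By \eqref{eq:RicS},
$\Ric(S)(z,\bar z)=\frac89\rho-b(1-u)$, and
\[
\scal(S)=1-u(2-nb)<\tfrac45<\tfrac{44}{45}\cdot\tfrac{79}{90}
\le(m+1)(m-2)\,b(1-u).
\]
For $m\ge10$ we conclude that
\[
\frac{\alpha(S)}{m-2}\le\frac89\cdot\frac{m+1}{m^2-3m+4}\,\rho
\le\frac{4\rho}{3m}<\sqrt{\frac{17}{81m}}\;\rho=\ep\rho .
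\]
The lemma now follows from \eqref{eq:defect}.
\end{proof}

\begin{thm}\label{thm:high}
For $n\ge12$, a complete ancient Ricci flow with uniformly \emph{PIC} has weakly
\emph{PIC}$_2$.
\end{thm}

\begin{proof}
We claim that $F_b>0$ for all $b\in(0,\frac1{9m}]$. Letting $b\to0$ then gives
weakly PIC$_1$, and Theorem \ref{thm:quoted}(a) completes the proof.

Suppose the claim fails, and let $b$ be the largest value at which it does. By
Lemma \ref{lem:start}, $b<\frac1{9m}$. By continuity, $F_b\ge0$ on $K$, and
$\ell=F_b(\,\cdot\,;z,w)$ has minimum $0$ on $K$ for some pair \eqref{eq:pair}.
Let $R$ be given by Proposition \ref{prop:contact}. By Proposition
\ref{prop:inward}, $\sigma>0$ and $\rho>b$. Put
\[
\varphi=z\wedge w,\qquad X=Y(z,\bar z)+Y(w,\bar w),\qquad Z=|Yz|^2+|Yw|^2 .
\]
We draw three consequences from $F_b(R;z,w)=0$.

First, $F_b(R;z,w)=R[\varphi]-bX+b^2+\ep\sigma\rho$ becomes positive when $b$
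increases. Since $d\ep/db=\mu/\ep\le1/\ep$, differentiation in $b$ gives
\begin{equation}\label{eq:c1}
\ep(X-2b)\le\sigma\rho .
\end{equation}

Second, $t\mapsto F_b(R;z,w+t\bar w)$ has a minimum at $t=0$. This gives
$\operatorname{Re}S(z,w,\bar z,w)=-\ep\rho$. The vectors $\bar z,w$ are
Hermitian orthonormal, so
\begin{equation}\label{eq:c2}
S^2[\varphi]=\sum_{p,q}|S(z,w,e_p,e_q)|^2\ge2\ep^2\rho^2 .
\end{equation}

Third, extend $S$ to a curvature tensor $\tilde S$ on $\R^n\oplus\R e_0$ by
setting $\tilde S_{i0k0}=\ep Y_{ik}$ and $\tilde S_{ijk0}=0$. Every isotropic
plane in $\C^{n+1}$ contains a nonzero vector of $\C^n$, so $F_b\ge0$ says
exactly that $\tilde S$ has weakly PIC. Moreover, $\tilde S$ vanishes at the
isotropic bivector $z\wedge(w+i\sqrt\sigma e_0)$. From the definition of $\#$,
\[
\tilde S^\#_{ijkl}=(S^\#+\ep^2Y\owedge Y)_{ijkl},\qquad
\tilde S^\#_{i0k0}=2\ep(S*Y)_{ik},\qquad \tilde S^\#_{ijk0}=0 .
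\]
Lemma \ref{lem:wilking} with $T=0$ therefore gives
\begin{equation}\label{eq:c3}
S^\#[\varphi]+\ep^2(Y\owedge Y)[\varphi]+2\ep\sigma(S*Y)(z,\bar z)\ge0 .
\end{equation}

By Lemma \ref{lem:identity} and \eqref{eq:traces},
\[
\ell(Q(R))=(S^2+S^\#+D)[\varphi]+2\ep\sigma\big((S+E\owedge g)*Y\big)(z,\bar z).
\]
Using $(E\owedge g)*Y=E+\langle E,Y\rangle g-2EY$, we compute
\begin{align*}
\tfrac12(D-\ep^2Y\owedge Y)[\varphi]&=-\ep^2b(X-b)+b^2(Z-b^2),\\
\big((E\owedge g)*Y\big)(z,\bar z)&=b\,\big((1+b)\rho-b+G\big),
\end{align*}
where $G=|Y|^2-2|Yz|^2\ge|Y'|^2\ge(1-2\rho)^2/m$. By \eqref{eq:c1},
$\ep^2b(X-b)\le\ep\sigma b\rho+\ep^2b^2$. Combining this with \eqref{eq:c2} and
\eqref{eq:c3}, we arrive at
\[
\tfrac12\ell(Q(R))\ge\ep^2(\rho^2-b^2)+b^2(Z-b^2)+\ep\sigma b\,(G-b).
\]
The first two terms are positive, since $Z\ge\rho^2>b^2$. If $\rho\le\frac13$,
then $G\ge\frac1{9m}>b$. If $\rho\ge\frac13$, the first term is at least $b/10$,
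while the last is at least $-b^2>-b/10$. In both cases $\ell(Q(R))>0$, a
contradiction.
\end{proof}

\section{Curvature improvement in dimension $4$}

In this section we use Hamilton's notation \cite{H86}. With respect to
$\Lambda^2=\Lambda_+\oplus\Lambda_-$, write
$R=\left(\begin{smallmatrix}A&B\\B^t&C\end{smallmatrix}\right)$. Let $a_i$ and
$c_i$ be the eigenvalues of $A$ and $C$, and $b_i$ the singular values of $B$,
all in increasing order. Put $a=a_1+a_2$ and $c=c_1+c_2$. Both are positive on
$K$.

Up to a positive factor, the blocks of $Q(R)$ are
$\dot A=A^2+BB^t+2A^\#$, $\dot B=AB+BC+2B^\#$ and $\dot C=C^2+B^tB+2C^\#$.
Suppose that the planes $P_\pm\subset\Lambda_\pm$ and the unit vectors
$v_\pm\in\Lambda_\pm$ realize $a=\tr_{P_+}A$, $c=\tr_{P_-}C$ and
$b_3=\langle Bv_-,v_+\rangle$. Then Hamilton's inequalities \cite{H86,H97} read
\begin{equation}\label{eq:ham}
\begin{gathered}
\tr_{P_+}\dot A\ge a_1^2+a_2^2+2aa_3+b_1^2+b_2^2,\qquad
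\tr_{P_-}\dot C\ge c_1^2+c_2^2+2cc_3+b_1^2+b_2^2,\\
\langle\dot Bv_-,v_+\rangle\le(a_3+c_3)b_3+2b_1b_2 .
\end{gathered}
\end{equation}
We use them to bound Hamilton's ratio $b_3/\sqrt{ac}$, as is also done in
\cite{CL}.

\begin{thm}\label{thm:four}
For $n=4$, a complete ancient Ricci flow with uniformly \emph{PIC} has weakly
\emph{PIC}$_2$.
\end{thm}

\begin{proof}
Suppose that $\gamma=\max_Kb_3/\sqrt{ac}>\frac12$. Take $P_\pm$, $v_\pm$ and
$\lambda=\sqrt{c/a}$ from a maximum point, and define
\[
\ell(R)=\tfrac\gamma2\big(\lambda\tr_{P_+}A+\lambda^{-1}\tr_{P_-}C\big)
-\langle Bv_-,v_+\rangle .
\]
On $K$ we have
$\ell\ge\frac\gamma2(\lambda a+c/\lambda)-b_3\ge\gamma\sqrt{ac}-b_3\ge0$, and
$\min_K\ell=0$. At the tensor given by Proposition \ref{prop:contact}, all these
inequalities are equalities. So $P_\pm$ and $v_\pm$ realize $a,c,b_3$, and
$b_3=\gamma\lambda a=\gamma c/\lambda$. Now \eqref{eq:ham} and $\ell(Q(R))\le0$
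give
\[
\frac12\Big(\frac a2+\frac{b_1^2+b_2^2}a\Big)
+\frac12\Big(\frac c2+\frac{b_1^2+b_2^2}c\Big)\le\frac{2b_1b_2}{b_3}.
\]
Each expression in parentheses is at least
$\sqrt{2(b_1^2+b_2^2)}\ge2\sqrt{b_1b_2}\ge2b_1b_2/b_3$. Equality must hold
throughout, which forces $b_1=b_2=b_3$ and $a=c=2b_3$. This contradicts
$\gamma>\frac12$. Hence $2b_3\le\sqrt{ac}$ on $K$.

Let $\varphi=z\wedge w$ with $(z,z)=(z,w)=0$. Since $(\varphi,\varphi)=0$ and
$\varphi\wedge\varphi=0$, both components $\varphi_\pm\in\Lambda_\pm\otimes\C$
are null. Therefore
\[
R[\varphi]\ge\tfrac a2|\varphi_+|^2+\tfrac c2|\varphi_-|^2
-2b_3|\varphi_+||\varphi_-|\ge0 .
\]
So the flow has weakly PIC$_1$, and Theorem \ref{thm:quoted}(a) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $(M,g(t))$ be as in Theorem \ref{thm:main}. By Theorems \ref{thm:high} and
\ref{thm:four}, it has weakly PIC$_2$, and in particular nonnegative sectional
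curvature. Thus distances and volume forms are nonincreasing in $t$. Write
$V(x,t,r)=\Vol B_t(x,r)$. We will use the following form of
\cite[Lemma 8.3(b)]{P}:
\begin{equation}\label{eq:dist}
\partial_td_t(x,y)\ge-4n/r\qquad\text{if }s(\cdot,t)\le r^{-2}\text{ on }
B_t(x,r)\cup B_t(y,r).
\end{equation}

The next lemma is Perelman's \cite[Corollary 11.6]{P}. We include his argument,
since he assumes a nonnegative curvature operator.

\begin{lem}\label{lem:volume}
For each $v>0$ there is $C$ such that $V(x,t,r)\ge vr^n$ implies $s\le Cr^{-2}$
on $B_t(x,r/2)\times[t-r^2/C,t]$.
\end{lem}

\begin{proof}
By rescaling and translating in time, assume $r=1$ and $t=0$. Put
$v'=2^{-n-1}v$. We claim that there is $C_1\ge1$, independent of the rescaling
and of $x$, with the following property: if $\tau\le1$ and $V(x,t,1)\ge v'$ for
all $t\in[-\tau,0]$, then
\begin{equation}\label{eq:claim}
s(\cdot,t)\le C_1/(t+\tau)\qquad\text{on }B_t(x,2),\quad t\in(-\tau,0].
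\end{equation}

Otherwise there is a sequence of counterexamples $(y,t)$ with
$(t+\tau)s(y,t)=16N^2\to\infty$. Write $q=s(y,t)$ and
\[
P=\big\{(y',t'):\ t-N/q\le t'\le t,\ \ d_{t'}(x,y')\le d_t(x,y)+N/\sqrt q\big\}.
\]
As long as $P$ contains a point where $s>4q$, replace $(y,t)$ by that point,
keeping $N$ fixed. Summing geometric series shows that $d_t(x,y)\le3$ and
$t>-\tau$ throughout, so the process stops. Then $s\le4q$ on $P$. By
\eqref{eq:dist}, $P$ contains $B_t(y,N/(4\sqrt q))\times[t-N/(32nq),t]$. Also
$V(y,t,4)\ge v'$. By the Bishop--Gromov inequality and Hamilton's compactness
theorem, the flows rescaled by $q$ at $(y,t)$ subconverge to a nonflat ancient
solution with bounded curvature and Euclidean volume growth. It satisfies the
hypotheses of Theorem \ref{thm:BN}, but none of the solutions listed there has
Euclidean volume growth. This proves the claim.

Let $\tau_0=(32n)^{-2}C_1^{-1}$, and let $\tau\le\tau_0$ be maximal such that
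$V(x,t,1)\ge v'$ on $[-\tau,0]$. By \eqref{eq:claim} and \eqref{eq:dist}, the
distance from $x$ to a point of $B_0(x,\frac12)$ increases by at most
$8n\sqrt{C_1\tau}\le\frac14$ as $t$ decreases from $0$ to $-\tau$. Hence
$B_0(x,\frac12)\subset B_t(x,1)$ and $V(x,t,1)\ge V(x,0,\frac12)\ge2v'$ on
$[-\tau,0]$. Therefore $\tau=\tau_0$, and the lemma follows from
\eqref{eq:claim}.
\end{proof}

The following proposition combines dimension reduction with the principle,
familiar from \cite{P,CZ}, that an open manifold of nonnegative curvature has no
arbitrarily small necks.

\begin{prop}\label{prop:slice}
We have $\inf_{x\in M}V(x,0,1)>0$.
\end{prop}

\begin{proof}
Call a smooth pointed limit of rescalings of $(M,g(0))$ a \emph{model}. Models
are complete and have nonnegative sectional curvature. By a diagonal argument,
limits of rescaled models are models. By Lemma \ref{lem:volume} and Shi's local
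estimates, every model satisfies
\begin{equation}\label{eq:model}
\Vol B(x,r)\ge vr^n\quad\Longrightarrow\quad
|\nabla^j\Rm|(x)\le C_j(v)\,r^{-2-j}\quad(j\ge0).
\end{equation}
In particular, a nonflat model does not have Euclidean volume growth. Fix $v>0$
smaller than both $\kappa$ and the volume of the Euclidean unit ball.

\textbf{Step 1: splitting at infinity.} Let $X$ be a nonflat model, $o\in X$,
and $d_k=d(o,x_k)\to\infty$. Choose $r_k>0$ with $\Vol B(x_k,r_k)=vr_k^n$. Since
$X$ does not have Euclidean volume growth, $r_k$ exists and $r_k/d_k\to0$. By
Bishop--Gromov and \eqref{eq:model}, the manifolds $(X,r_k^{-2}g,x_k)$
subconverge to a model $X'$. Its unit ball about the base point has volume
$v<\kappa$. As $M$ is $\kappa$-noncollapsed, $X'$ is not flat.

Pass to a subsequence such that $d_{k+1}\ge3d_k$ and the initial directions of
minimizing segments from $o$ to $x_k$ converge. By Toponogov's theorem, the
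comparison angle of the triangle $o\,x_kx_{k+1}$ tends to $0$ at $o$, and hence
to $\pi$ at $x_k$. By monotonicity of comparison angles, the segments from $x_k$
to $o$ and to $x_{k+1}$ subconverge to the two halves of a line. Thus
$X'=\R\times N$.

The factor $N$ is compact. If it were not, we could repeat the construction in
$X'$, with $o$ and $x_k$ in $\{0\}\times N$, and obtain a nonflat model
$\R^2\times N'$. There $\Rm[(e_1+ie_2)\wedge(e_3+ie_4)]=0$ whenever $e_1,e_2$
are tangent to $\R^2$. The inequality in Definition \ref{def:curv} passes to
limits, so this model would be flat.

\textbf{Step 2: no small necks.} Suppose that $V(x_k,0,1)\to0$, and apply Step 1
to $X=(M,g(0))$. Then $r_k\to0$. The cross-section of $\R\times N$ through the
base point gives a closed hypersurface $\Sigma_k\subset M$ through $x_k$, of
diameter $O(r_k)$. For large $k$, the broken geodesic from $o$ through $x_k$ to
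$x_{k+1}$ crosses $\Sigma_k$ exactly once. Also, $\Sigma_k$ misses $B(o,1)$ and
a fixed soul of $M$. Every loop is homotopic into the soul, so it has even
intersection number with $\Sigma_k$. Consequently, every path from $x_{k+1}$ to
$B(o,1)$ meets $\Sigma_k$.

Fix a small $\eta>0$. By the intermediate value theorem, the geodesic sphere of
radius $\eta$ about $o$ contains antipodal points $y_\pm$ at the same distance
$l$ from $x_{k+1}$. Minimizing segments $\gamma_\pm$ from $x_{k+1}$ to $y_\pm$
meet $\Sigma_k$. So at the parameter $l'=d(x_{k+1},x_k)$, both are within
$O(r_k)$ of $x_k$. For large $k$ we have $l/2\le l'\le l$, and Toponogov's
theorem gives
\[
O(r_k)\ge d\big(\gamma_+(l'),\gamma_-(l')\big)\ge\frac{l'}l\,d(y_+,y_-)\ge\eta .
\]
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_0$ be the infimum of all $t$ such that $s$ is bounded on $M\times[t,0]$.
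By Proposition \ref{prop:slice} and Lemma \ref{lem:volume}, $t_0<0$. Suppose that
$t_0$ is finite. Theorem \ref{thm:quoted}(b) gives $s\le C/(t-t_0)$. By
\eqref{eq:dist}, there is then a constant $r$ such that
$B_0(x,1)\subset B_t(x,r)$ for all $x\in M$ and $t\in(t_0,0]$. Hence
$V(x,t,r)\ge V(x,0,1)$ is bounded below uniformly in $x$ and $t$. Lemma
\ref{lem:volume}, applied at a time close to $t_0$, bounds $s$ beyond $t_0$.
This is a contradiction.

So the curvature is bounded on compact time intervals. Applying Theorem
\ref{thm:quoted}(b) with initial time tending to $-\infty$, we see that $s$ is
nondecreasing in $t$. The curvature is therefore bounded on
$M\times(-\infty,0]$, and Theorem \ref{thm:BN} applies.
\end{proof}

\section{Further discussion}

The restriction $n\ge12$ enters through the numerical inequalities of Section 3,
which were chosen for ease of checking. Sections 2 and 5 work for every $n\ge4$
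once weakly PIC$_2$ is known. It would be interesting to know whether
Proposition \ref{prop:contact} also shortens the arguments of \cite{Ch,Cho,BT}
for $5\le n\le11$.

Cho and Li \cite{CL} conjecture that weakly PIC already implies weakly PIC$_2$
for complete ancient solutions. Our argument does not reach this statement,
because uniformity is needed to start the continuity method in Proposition
\ref{prop:inward}.

\end{document}
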